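\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\overline{u}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}

\title[Isolated singularities for Trudinger-Moser nonlinearities]
{Isolated singularities for Trudinger-Moser nonlinearities\\ Asymptotic symmetry and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isolated singularities of positive solutions of $-\Delta u=f(u)$ in dimension two, for nonlinearities such as $ue^{u^2}$, $e^{u^\alpha}$ with any $\alpha>1$, or $e^{e^u}$. With no assumption on the energy or on the growth of $u$, we show that every singular solution is asymptotic to an exact radial one. This is a planar counterpart of the theorem of Caffarelli-Gidas-Spruck \cite{CGS} and, unlike that theorem, it extends to supercritical growth. We then prove that the radial singular solution is unique in the supercritical case, and only in that case, which settles a problem raised by Kikuchi-Kumagai \cite{KK}. The proof builds on the strong interaction between bubbles found by Druet-Thizy \cite{DT}.
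\end{abstract}

\maketitle

\section{Introduction}

Let $\D_x(r)$ be the disk of center $x$ and radius $r$ in $\R^2$. We study the classical solutions of
\begin{equation}\label{eq}
-\Delta u=f(u),\quad u>0\quad\hbox{in }\D_0(1)\setminus\{0\},
\end{equation}
where $\Delta=\partial_1^2+\partial_2^2$ and $f$ grows faster than any exponential. The model is $f(s)=s^me^{s^\alpha}$ with $\alpha>1$. By the inequality of Trudinger \cite{Trudinger} and Moser \cite{Moser}, it is subcritical if $\alpha<2$, critical if $\alpha=2$ and supercritical if $\alpha>2$. We call $u$ {\it singular} if it does not extend to a classical solution across the origin.

\smallskip In higher dimensions, the description of isolated singularities is classical.

\begin{thm}[Gidas-Spruck \cite{GS}, Caffarelli-Gidas-Spruck \cite{CGS}]\label{thm-CGS}
Let $u$ be a positive singular solution of $-\Delta u=u^q$ in a punctured ball of $\R^n$, $n\ge3$. If $\frac n{n-2}<q<\frac{n+2}{n-2}$, then $|x|^{2/(q-1)}u(x)$ converges as $x\to0$ to a positive constant depending only on $n$ and $q$. If $q=\frac{n+2}{n-2}$, then $u=(1+o(1))U$ for some radial singular solution $U$.
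\end{thm}

The radial solutions of the critical case are the Fowler solutions. They form a two-parameter family and, after normalization, they are periodic in $\ln|x|$. Korevaar-Mazzeo-Pacard-Schoen \cite{KMPS} refined these asymptotics. For supercritical exponents there are results of Bidaut-V\'eron and V\'eron \cite{BVV}, but asymptotic symmetry is false in general, see Dancer-Guo-Wei \cite{DGW}.

\smallskip In the plane, the case $f(s)=e^s$ was treated by Chou-Wan \cite{CW}. There a singularity carries a Dirac mass. For faster growth it cannot, and yet singular solutions exist, see Dhanya-Giacomoni-Prashanth \cite{DGP}. They are responsible for the non-uniqueness results of Ioku-Ruf-Terraneo \cite{IRT} and Ibrahim-Kikuchi-Nakanishi-Wei \cite{IKNW} for critical heat equations. Fujishima-Ioku-Ruf-Terraneo \cite{FIRT} and Kikuchi-Kumagai \cite{KK} constructed one radial singular solution, with precise asymptotics, for large classes of $f$. Radial singular solutions also govern the supercritical bifurcation diagram in the disk, see McLeod-McLeod \cite{MM}, Kumagai \cite{Kumagai}, Naimen \cite{Naimen} and \cite{KK}. To our knowledge, two basic questions have remained open:

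\smallskip 1. Is every singular solution of \eqref{eq} asymptotically radial? In particular, can bubbles accumulate at the origin?

\smallskip 2. Is the radial singular solution unique? If not, how do the others behave?

\smallskip\noindent The uniqueness problem is singled out as a challenging one in \cite{KK}, which is the earlier work closest to ours.

\medskip We answer both questions. Throughout the paper, $f\in C^1([0,+\infty))$ is positive on $(0,+\infty)$. We assume that $g=\ln f$ is smooth with $g'>0$ for large $s$, and that, as $s\to+\infty$,
\begin{equation}\label{H1}
g\to+\infty,\qquad \frac{gg''}{(g')^2}\to\kappa>0,\qquad\hbox{and}\qquad g'(s)=2s+o(1)\ \hbox{ if }\kappa=\tfrac12 .
\end{equation}
For the uniqueness statement only, we also need
\begin{equation}\label{H2}
g^{(j)}=O\left((g')^jg^{1-j}\right)\quad\hbox{for all }j\ge3 .
\end{equation}
These conditions hold with $\kappa=1-\frac1\alpha$ if $f(s)=s^me^{s^\alpha}$ for large $s$, for all $m\in\R$ and $\alpha>1$. They hold with $\kappa=1$ for $e^{e^s}$. Critical growth corresponds to $\kappa=\frac12$. For $t$ large and $r$ small, we set
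\begin{equation}\label{def-bA}
b(t)=g^{-1}(2t),\qquad A(t)=\frac1{g'(b(t))}=\frac{b'(t)}2,\qquad a(r)=A\left(\ln\frac1r\right).
\end{equation}
In the model case, $1/a(r)$ is comparable to $(\ln\frac1r)^{1-1/\alpha}$.

\begin{thm}\label{mainthm}
Assume \eqref{H1} and let $u$ be a singular solution of \eqref{eq}. Then $u(x)\to+\infty$ as $x\to0$. Moreover, there is exactly one radial solution $U$ of $-\Delta U=f(U)$ in a punctured neighbourhood of the origin such that
\begin{equation}\label{main-est}
|u-U|(x)+|x|\,|\nabla(u-U)|(x)=O\left(\frac{|x|}{a(|x|)}\right)\quad\hbox{as }x\to0 .
\end{equation}
\end{thm}

Here and below, two radial solutions are identified if they agree near the origin. The next theorem describes the possible behaviours.

\begin{thm}\label{thm-class}
Assume \eqref{H1} and let $u$ be a singular solution of \eqref{eq}.

\smallskip a) If $\kappa<\frac12$, then $g(u(x))\sim2\ln\frac1{|x|}$ and $|x|^2f'(u(x))\to0$ as $x\to0$.

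\smallskip b) If $\kappa=\frac12$, there exists $\beta\in[0,1)$ such that
$$\liminf_{x\to0}\frac{u(x)^2}{2\ln\frac1{|x|}}=1-\beta^2\qquad\hbox{and}\qquad\limsup_{x\to0}\frac{u(x)^2}{2\ln\frac1{|x|}}=1 .$$
Every $\beta\in(0,1)$ is attained by a radial solution in some punctured disk.

\smallskip c) If $\kappa\le\frac12$, the Cauchy data of the radial singular solutions at a small radius contain a nonempty open subset of $\R^2$.

\smallskip d) If $\kappa>\frac12$ and \eqref{H2} holds, there is exactly one radial singular solution $U_*$. Thus \eqref{main-est} holds with $U=U_*$ for every singular $u$. Moreover, $|x|^2\ln\frac1{|x|}\,f'(u(x))\to2\kappa$ as $x\to0$.
\end{thm}

In case d), $U_*$ is concave and increasing in $\ln\frac1{|x|}$, so it has a first zero at a finite radius. By scaling, there is then exactly one pair $(\lambda,u)$, $\lambda>0$, such that $u$ is a positive radial singular solution of $-\Delta u=\lambda f(u)$ in the unit disk with zero boundary value. The solutions of case b) are the planar analogues of the Fowler solutions: we shall see that their limit profile is periodic in $\ln\ln\frac1{|x|}$. The last condition in \eqref{H1} leaves out some critical nonlinearities, such as $e^{s^2-s}$, about which we claim nothing.

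\smallskip The guiding idea comes from Druet-Thizy \cite{DT}, who study sequences of smooth solutions with bounded energy for the nonlinearity $\lambda ue^{u^2}$. By comparison with an exact radial solution, they follow the tail of each bubble far beyond its own scale. Superharmonicity then shows that a bubble cannot sit on a positive background, and a balancing condition shows that it cannot have a close neighbour. We use these two obstructions, with the singular point as one of the possible neighbours. Since the energy may be infinite and the growth supercritical, the estimates of \cite{DT} do not apply, and we prove those we need.

\smallskip Section \ref{sec-known} gathers the quoted results and outlines the argument. Section \ref{sec-local} describes the limits of rescaled solutions. Theorems \ref{mainthm} and \ref{thm-class} are proved in Sections \ref{sec-main} and \ref{sec-radial}. The elementary consequences of \eqref{H1} are listed in Appendix A.

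\section{Known results and outline of the proof}\label{sec-known}

We fix a solution $u$ of \eqref{eq} and set $F(s)=\int_0^sf$. The positive constants $c$ and $C$ may depend on $f$ and $u$.

\begin{prop}[Brezis-Lions \cite{BL}]\label{prop-BL}
The functions $u$ and $f(u)$ belong to $L^1_{loc}(\D_0(1))$, and $-\Delta u=f(u)+m_0\delta_0$ in $\D_0(1)$ for some $m_0\ge0$.
\end{prop}

Here $m_0=0$. Otherwise $u\ge c\ln\frac1{|x|}$ near the origin, and $f(u)$ is not integrable since $g(s)/s\to+\infty$. Thus $u$ is a superharmonic weak solution in the whole disk. It is locally bounded below by a positive constant and, by elliptic regularity, it is singular if and only if it is unbounded near the origin.

\begin{prop}[Brezis-Merle \cite{BM}]\label{prop-BM}
If $v$ and $e^v$ are locally integrable and $-\Delta v=e^v$ in the sense of distributions, then $v$ is smooth. If $v_k$ are such solutions in $\D_0(1)$ and $\int e^{v_k}\,dx\to0$, then $v_k(0)$ is bounded from above.
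\end{prop}

By scaling, a solution outside a disk with $e^v$ integrable tends to $-\infty$ at infinity. We also use the following form of the doubling lemma of Pol\'a\v cik-Quittner-Souplet \cite{PQS}.

\begin{lemma}\label{lem-doubling}
Let $E\subset\R^2$, $x\in E\setminus\{0\}$, and let $\varrho:E\to(0,+\infty)$ be bounded away from zero on $E\cap\D_x(|x|/2)$. If $0<4L\varrho(x)\le|x|$, there exists $p\in E$ such that $|p-x|\le2L\varrho(x)$, $\varrho(p)\le\varrho(x)$ and $\varrho\ge\frac12\varrho(p)$ on $E\cap\D_p(L\varrho(p))$.
\end{lemma}

\noindent{\it Proof} - Start from $p=x$. While the last property fails, replace $p$ by a point which violates it. Each move divides $\varrho$ by more than $2$, so the total displacement is less than $2L\varrho(x)$ and the process stops. \hfill$\diamondsuit$

\medskip We fix $r_0>0$ small, as in Appendix A, and let $\mu$ be the measure $f(u)\,dx$ restricted to $\D_0(4r_0)$. In this disk,
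\begin{equation}\label{riesz}
u(x)=\frac1{2\pi}\int\ln\frac1{|x-z|}\,d\mu(z)+h(x)
\end{equation}
with $h$ harmonic. For $|p|\le r_0$ and $e^{-t}\le r_0$, we let $\bu_p(t)$ be the mean of $u$ on $\partial\D_p(e^{-t})$, and we set
\begin{equation}\label{def-y}
m_p(r)=\mu\left(\D_p(r)\right),\qquad y_p(t)=\bu_p'(t)=\frac{m_p(e^{-t})}{2\pi}.
\end{equation}
The function $\bu_p$ is $C^1$, increasing and concave. We call $y_p$ the flux.

\smallskip The proof of Theorem \ref{mainthm} goes as follows. A balancing identity, valid across the origin, gives $y_p\le(4+o(1))A$ and shows that two concentration points cannot be seen at the same scale. We use it to exclude bubbles near the origin, that is, to prove that $|x|^2f'(u)$ is bounded from above. If $\kappa\le\frac12$, the tail of a bubble would fall below $\inf u$. If $\kappa>\frac12$, the tail keeps a flux of order $A$ at all larger scales, and this contradicts the balancing. We then show that a singularity has a flux of order $A$ too. This forces the angular derivative of $u$ to decay, and allows the comparison with an exact radial solution.

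\section{Local blow up analysis}\label{sec-local}

For a Lipschitz vector field $X$, we introduce the bounded kernel
$$k_X(x,z)=\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}.$$
This symmetrization is familiar from vortex dynamics, see Schochet \cite{Schochet}.

\begin{claim}\label{claim-balance}
There exists $\Phi_0\in\R^2$ such that, for every Lipschitz field $X$ with compact support in $\D_0(4r_0)$,
\begin{equation}\label{balance}
\frac1{4\pi}\iint k_X\,d\mu\,d\mu=\int F(u)\dv X\,dx+\int X\cdot\nabla h\,d\mu+\Phi_0\cdot X(0).
\end{equation}
\end{claim}

\noindent{\it Proof of Claim \ref{claim-balance}} - All the integrals converge, since $F\le C(1+f)$. If $X$ vanishes near the origin, then $\int F(u)\dv X\,dx=-\int X\cdot\nabla u\,d\mu$. Inserting \eqref{riesz} and symmetrizing gives \eqref{balance}. If only $X(0)=0$, we cut $X$ off in $\D_0(\eps)$. The resulting fields are uniformly Lipschitz and $\mu$ has no atom, so \eqref{balance} follows by dominated convergence. Hence the left-hand side minus the two integrals on the right is a linear function of $X(0)$. \hfill$\diamondsuit$

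\begin{claim}\label{claim-mass}
The following assertions hold uniformly for $|p|\le r_0$.

\smallskip a) We have $m_p(Lr)\le CL^{1/4}a(r)$ for $r\le r_0$ and $L\ge1$. Moreover, $m_p(r)\le(8\pi+o(1))a(r)$ as $r\to0$.

\smallskip b) We have $\bu_p(t)\le b(t)$ for $t$ large.

\smallskip c) If $0<r\le|p|$ and $r^2f'(u)\le K$ in $\D_p(r)$, then $|\nabla u(p)|\le C_K\,a(r)/r$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-mass}} - Fix a cut-off function $\chi_0$ with compact support in $\D_0(4r_0)$, equal to $1$ in $\D_0(3r_0)$. We set $d(x)=\max\{r,|x-p|\}$ and apply \eqref{balance} to the Morawetz-type field $X=\chi_0\,r(x-p)/d$. In $\D_0(3r_0)$ it is the gradient of a convex function, so $k_X\ge0$ on $\D_0(3r_0)^2$. Also $k_X=1$ on $\D_p(r)^2$, and $|k_X|\le Cr$ outside $\D_0(3r_0)^2$. Thus
$$\frac{m_p(r)^2}{4\pi}\le2\int_{\D_p(r)}F(u)\,dx+\int_{\D_0(4r_0)\setminus\D_p(r)}\frac rd\,F(u)\,dx+Cr .$$
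Let $0<\eps\le\frac14$. By \eqref{A2} and by \eqref{A5} with $s=b((1-\eps)\ln\frac1d)$,
$$F(u)\le Cd^{2\eps-2}+(1-\eps)^{-2}(d/r)^{1/4}a(r)f(u).$$
It follows that
\begin{equation}\label{mass-ineq}
m_p(r)^2\le\frac{4\pi a(r)}{(1-\eps)^2}\left(m_p(r)+\frac34\int_1^{+\infty}m_p(Lr)L^{-7/4}\,dL\right)+Cr^{2\eps},
\end{equation}
and $r^{2\eps}=o(a(r)^2)$ by \eqref{A2}. Given $r'>0$, let $\Theta$ be the supremum of $m_p(r)/a(r)$ over $|p|\le r_0$ and $r'\le r\le r_0$. For these $r$, \eqref{A2} and the finiteness of $\mu$ give $m_p(Lr)\le(\Theta+C)L^{1/4}a(r)$ for all $L\ge1$. Hence $\Theta^2\le C(\Theta+1)$ with $C$ independent of $r'$, which proves the first part of a). Now let $\Theta_0=\limsup_{r\to0}\sup_pm_p(r)/a(r)$. Since $a(Lr)\sim a(r)$ for fixed $L$, Fatou's lemma in \eqref{mass-ineq} gives $\Theta_0^2\le8\pi(1-\eps)^{-2}\Theta_0$. This proves a).

\smallskip The mean of $u$ in $\D_p(e^{-t})$ is at least $\bu_p(t)$. We apply Jensen's inequality to the convex function $f(\max\{s,s_0\})-f(s_0)$, where $s_0$ is as in Appendix A. With a), this gives $f(\bu_p(t))\le C+CA(t)e^{2t}$, and b) follows.

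\smallskip For c), we work in $\D_p(r)$. Where $u\ge b(\frac12\ln\frac1r)$, we have $f(u)=f'(u)/g'(u)\le4Ka(r)r^{-2}$. Elsewhere, $f(u)\le C/r\le Ca(r)r^{-2}$. We differentiate \eqref{riesz}, and use this bound in $\D_p(r)$ and a) outside. \hfill$\diamondsuit$

\medskip Given $p_k\to0$ and $r_k\to0$, we define $c_k\to+\infty$ by $r_k^2f'(c_k)=1$. Then $g(c_k)\sim2\ln\frac1{r_k}$, so that $g'(c_k)a(r_k)\to1$. The {\it rescaling at $(p_k,r_k)$} is
\begin{equation}\label{rescale}
v_k(x)=g'(c_k)\bigl(u(p_k+r_kx)-c_k\bigr),\qquad\nu_k(E)=g'(c_k)\,\mu(p_k+r_kE).
\end{equation}
On any compact set and for $k$ large, $-\Delta v_k=\nu_k=f(u(p_k+r_kx))f(c_k)^{-1}dx$. After passing to a subsequence, $\nu_k$ converges weakly to a measure $\nu$, and $\nu(\R^2)\le8\pi$ by Claim \ref{claim-mass}. We may also assume that $-p_k/r_k$, the rescaled position of the origin, converges to some $z_0\in\R^2\cup\{\infty\}$.

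The next claim plays the role of the balancing condition of \cite{DT}. Its proof combines the Pohozaev identity with the isoperimetric inequality. This idea goes back to Lions \cite{Lions}; see also Chanillo-Kiessling \cite{CK} and Ding's lemma in Chen-Li \cite{ChenLi}.

\begin{claim}\label{claim-rigid}
Let $S\subset\R^2$ be a finite set, containing $z_0$ if $z_0\ne\infty$. Assume that $r_k^2f'(u(p_k+r_k\,\cdot))$ is locally uniformly bounded from above in $\R^2\setminus S$. Then, up to a subsequence, one of the following holds for some $m\ge0$ and $q\in\R^2$.

\smallskip i) We have $v_k\to-\infty$ locally uniformly in $\R^2\setminus S$, and $\nu=m\delta_q$.

\smallskip ii) We have $v_k\to v$ in $C^1_{loc}(\R^2\setminus S)$ and $\nu=e^vdx+m\delta_q$. The function $v$ is radial about $q$, and $|x-q|^2e^v\le2$.

\smallskip\noindent In particular, $\nu$ has at most one atom.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-rigid}} - By \eqref{A3} and c) of Claim \ref{claim-mass}, the functions $v_k^+$, $\nabla v_k$ and $\Delta v_k$ are locally bounded outside $S$. Up to a subsequence, either $v_k\to-\infty$ there, and we then set $e^v=0$, or $v_k\to v$ in $C^1_{loc}$. In both cases $\nu=e^vdx+\sum_{q\in S}m_q\delta_q$ with $m_q\ge0$. We let $M=\nu(\R^2)$.

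\medskip{\sc Step 1} - {\it We have $M^2-\sum m_q^2=8\pi\int e^v\,dx$.}

\smallskip Let $\chi$ be a cut-off function supported in $\D_0(2)$, equal to $1$ in $\D_0(1)$. For $R$ large and $\eps$ small, let
$$X(x)=\chi\left(\frac xR\right)x-\sum_{q\in S}\chi\left(\frac{x-q}\eps\right)(x-q).$$
We apply \eqref{balance} to $r_kX((\,\cdot-p_k)/r_k)$ and multiply by $g'(c_k)^2$. The last two terms are $O(r_ka(r_k)^{-2})$ and tend to $0$. The field $X$ is constant near each point of $S$, so \eqref{A3} allows us to pass to the limit in the term containing $F$. For the same reason, $k_X$ vanishes near each point $(q,q)$, $q\in S$, and is therefore continuous $\nu\otimes\nu$-almost everywhere. Finally, distant mass is negligible, since $\int_{|z|\ge L}|z|^{-1}d\nu_k\le CL^{-3/4}$ by Claim \ref{claim-mass}. We obtain
$$\iint k_X\,d\nu\,d\nu=4\pi\int e^v\dv X\,dx .$$
The Lipschitz constant of $X$ stays bounded as $\eps\to0$ and $R\to+\infty$. In this limit, $k_X\to1$ off the diagonal and $\dv X\to2$ outside $S$. Step 1 follows. \hfill$\spadesuit$

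\smallskip If $e^v=0$, Step 1 reads $(\sum m_q)^2=\sum m_q^2$, which gives i).

\medskip{\sc Step 2} - {\it If $v_k\to v$, then ii) holds.}

\smallskip Near a point of $S$, $v_k$ is the sum of the potential of a bounded measure and of a bounded harmonic function. Hence $v_k\to v$ in $L^1_{loc}(\R^2)$ and $-\Delta v=\nu$. By Proposition \ref{prop-BM}, $v$ is smooth, thus analytic, outside the atoms of $\nu$, and it tends to $-\infty$ at infinity. It tends to $+\infty$ at the atoms. Let $N(s)=\nu(\{v>s\})$, atoms included. At a regular value $s$,
$$N(s)=\int_{\{v=s\}}|\nabla v|\,d\sigma,\qquad-N'(s)=e^s\int_{\{v=s\}}\frac{d\sigma}{|\nabla v|}.$$
The Cauchy-Schwarz and isoperimetric inequalities give $-(N^2)'(s)\ge8\pi e^s|\{v>s\}|$. Since $N$ is monotone, integration yields
$$M^2-\Bigl(\sum m_q\Bigr)^2\ge8\pi\int e^v\,dx .$$
By Step 1, there is at most one atom, and equality holds at all regular values. Thus every regular level set is a circle on which $|\nabla v|$ is constant. Neighbouring level circles are then parallel, hence concentric. By analyticity, $v$ is radial about some point $q$, which is the atom if there is one. Let $Z(r)=\frac1{4\pi}\nu(\D_q(r))\in[0,2]$. From $rv'=-2Z$ and $rZ'=\frac12r^2e^v$, we see that $r^2e^v+2(1-Z)^2$ is constant. Since $e^v$ is integrable, $r^2e^v\to0$ along a sequence, so this constant is at most $2$. \hfill$\diamondsuit$

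\section{Proof of Theorem \ref{mainthm}}\label{sec-main}

We first prove that
\begin{equation}\label{upper}
|x|^2f'(u(x))\le C\quad\hbox{near the origin.}
\end{equation}
Let $\ell(x)=\max\{1,f'(u(x))\}^{-1/2}$. If \eqref{upper} fails, there are points $x_k\to0$ with $\ell(x_k)=o(|x_k|)$.

In the first claim, we show that the tail of a bubble is incompatible with the positivity of $u$, as in \cite{DT}. The singularity may be very close to the bubble, so we make the comparison by moving spheres. For this method, see Brezis-Li-Shafrir \cite{BLS}, Chen-Lin \cite{ChenLin} and Li-Zhu \cite{LiZhu}.

\begin{claim}\label{claim-upper1}
If $\kappa\le\frac12$, then \eqref{upper} holds.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-upper1}} - Otherwise, we apply Lemma \ref{lem-doubling} to $x_k$, with $\varrho=\ell$ and $L=|x_k|/(4\ell(x_k))$. We get points $p_k\to0$ such that $\ell(p_k)=o(|p_k|)$ and such that Claim \ref{claim-rigid} applies at $(p_k,\ell(p_k))$ with $S=\emptyset$. Since $v_k(0)=0$, the limit is a smooth solution of $-\Delta v=e^v$, radial about some point. After moving $p_k$ to a nearby local maximum of $u$, we may thus assume that $v_k\le0$ in $\D_0(4)$ and that
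\begin{equation}\label{bubble}
v_k\to v=-2\ln\left(1+\tfrac18|x|^2\right)\quad\hbox{in }C^1_{loc}(\R^2).
\end{equation}
Fix $k$ large and write $p=p_k$, $\ell=\ell(p)$ and $\gamma=u(p)$. For $0<\rho\le4\ell$, we define in $\Sigma_\rho=\D_0(r_0)\setminus\overline{\D_p(\rho)}$
$$x^\rho=p+\rho^2\frac{x-p}{|x-p|^2},\qquad u_\rho(x)=u(x^\rho)-\frac4{g'(\gamma)}\ln\frac{|x-p|}\rho .$$
We have $2\ln\frac1\ell=g(\gamma)+\ln g'(\gamma)$. By \eqref{A6},
\begin{equation}\label{tail}
u_\rho\le\gamma-\frac{2g(\gamma)}{g'(\gamma)}+o(1)\le\frac12\inf_{\D_0(r_0)}u\quad\hbox{on }\partial\D_0(r_0).
\end{equation}
Let $I$ be the set of $\rho\in(0,4\ell]$ such that $u\ge u_\rho$ in $\Sigma_\rho$. It is relatively closed. It contains all small $\rho$. Indeed, $u+\frac2{g'(\gamma)}\ln|x-p|$ increases along the rays of some disk centered at $p$, which gives $u\ge u_\rho$ in this disk, and $u_\rho\to-\infty$ uniformly outside it as $\rho\to0$.

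Let $\rho\in I$. The value $u(x^\rho)$ lies in $[s_0,\gamma]$, and $g'\le g'(\gamma)$ on $[\inf_{\D_0(r_0)}u,\gamma]$ for $k$ large. Thus
$$g(u(x))\ge g(u(x^\rho))-g'(\gamma)\bigl(u(x^\rho)-u(x)\bigr)^+\ge g(u(x^\rho))-4\ln\frac{|x-p|}\rho .$$
This means that $f(u)\ge-\Delta u_\rho$. So $u-u_\rho$ is superharmonic in $\Sigma_\rho$, origin included. By \eqref{tail}, the strong maximum principle and Hopf's lemma, it has a positive radial derivative on $\partial\D_p(\rho)$ and a positive lower bound outside any neighbourhood of this circle. Therefore $I$ is relatively open, and $4\ell\in I$.

Letting $k\to+\infty$, we find that $rv'(r)\ge-2$ at $r=4$. But $rv'(r)=-\frac83$ there by \eqref{bubble}, a contradiction. \hfill$\diamondsuit$

\medskip If $\kappa>\frac12$, then $\int_0^1\sigma^{-\kappa}d\sigma>2$, and we fix $0<\eta<1$ and $\Lambda>(1-\eta)^{-1}$ such that
\begin{equation}\label{choice}
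\int_{1/\Lambda}^{1-\eta}\sigma^{-\kappa}\,d\sigma>2+\eta .
\end{equation}
If $\kappa\le\frac12$, we set $\eta=\frac12$. We say that $t$ is {\it low} for $p$ if $\bu_p(t)\le b((1-\eta)t)$, and that an interval is low if all its points are. The next claim follows a supercritical tail over arbitrarily many scales. It reflects the bouncing of radial solutions described in \cite{MM,Naimen}.

\begin{claim}\label{claim-tail}
Let $\kappa>\frac12$. There exists $T_0$ with the following property. Let $|p|\le r_0$ and $T_0\le t_1\le t_2$. Assume that $\bu_p(t_2)\ge b((1-\eta)t_2)$ and that
\begin{equation}\label{flat}
y_p(t)-y_p(T)\le\eta A(T)\quad\hbox{for every low interval }[t,T]\subset[t_1,t_2]\hbox{ with }T\le\Lambda t .
\end{equation}
Then $\bu_p(t)\ge b(t/\Lambda)$ for $t_1\le t\le t_2$, and $y_p(t)\ge\frac1{4\Lambda}A(t)$ for $t_1\le t\le\frac{t_2}{2\Lambda}$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-tail}} - For the first bound we may assume that $t$ is low. Let $T\in[t,t_2]$ be the first point where $\bu_p(T)=b((1-\eta)T)$, and let $t'=\max\{t,T/\Lambda\}$. By \eqref{flat} and a) of Claim \ref{claim-mass}, we have $y_p\le(4+2\eta)A(T)$ on $[t',T]$ if $T_0$ is large. Since $b'=2A$, \eqref{A1} and \eqref{choice} give
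$$\bu_p(t')\ge b((1-\eta)T)-(4+2\eta)TA(T)>b(T/\Lambda).$$
As $\bu_p\le b$, we cannot have $t'=T/\Lambda$. So $t'=t$ and $\bu_p(t)\ge b(t/\Lambda)$. For the second bound, concavity and \eqref{A2} yield
\begin{equation}\label{concave}
2\Lambda t\,y_p(t)\ge\bu_p(2\Lambda t)-\bu_p(t)\ge b(2t)-b(t)\ge\tfrac12tA(t).
\end{equation}
The claim is proved. \hfill$\diamondsuit$

\begin{claim}\label{claim-upper2}
If $\kappa>\frac12$, then \eqref{upper} holds.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-upper2}} - Fix $r_1>0$ small. We call $p$ a {\it peak} if $4\ell(p)\le|p|\le r_1$ and $\ell\ge\frac12\ell(p)$ in $\D_p(2\ell(p))$. By Lemma \ref{lem-doubling}, if $8\ell(x)\le|x|\le r_1/2$, there is a peak $p$ such that
\begin{equation}\label{find}
|p-x|\le4\ell(x)\quad\hbox{and}\quad\ell(p)\le\ell(x).
\end{equation}
If $p$ is a peak, c) of Claim \ref{claim-mass} gives $|u-u(p)|\le C/g'(u(p))$ in $\D_p(\ell(p))$. With $t_p=\ln\frac1{\ell(p)}$, we deduce that
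\begin{equation}\label{peak}
y_p(t_p)\ge c_1A(t_p)\quad\hbox{and}\quad g(\bu_p(t_p))=2t_p+O(\ln t_p),
\end{equation}
with constants independent of $p$. We set $c_0=\frac12\min\{\frac1{4\Lambda},\frac{c_1}{4\Lambda^2}\}$. We let $R(p)$ be the largest $r\in[\ell(p),r_1]$ such that $y_p\ge c_0A$ on $[\ln\frac1r,t_p]$.

We say that a pair of sequences $p_k\to0$, $r_k\to0$ is {\it admissible} if, for some $\delta>0$ and $L_k\to+\infty$,
$$R(q)\ge\delta\min\{|q|,r_k\}\quad\hbox{for every peak }q\in\D_{p_k}(L_kr_k).$$
This property is preserved when the $r_k$ are decreased.

\medskip{\sc Step 1} - {\it If $(p_k,r_k)$ is admissible, then Claim \ref{claim-rigid} applies with a set $S$ made of atoms of $\nu$ and, if it is finite, of $z_0$.}

\smallskip Suppose that $r_k^2f'(u(p_k+r_k\,\cdot))$ is not bounded from above in any neighbourhood of a point $x\ne z_0$. By \eqref{find}, along a subsequence there are peaks $q_k$ with $(q_k-p_k)/r_k\to x$ and $\ell(q_k)=o(r_k)$. As $|q_k|\ge cr_k$, admissibility gives $R(q_k)\ge cr_k$. Thus $m_{q_k}(\eps r_k)\ge2\pi c_0\,a(\eps r_k)$ for every small $\eps$ and $k$ large, so that $\nu(\{x\})\ge2\pi c_0$. There are finitely many such points. \hfill$\spadesuit$

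\medskip{\sc Step 2} - {\it There are no peaks $p_k\to0$ such that $R(p_k)\to0$ and $(p_k,R(p_k))$ is admissible.}

\smallskip Assume the contrary, and let $t_1=\ln\frac1{R(p_k)}$ and $t_2=t_{p_k}$. We check \eqref{flat} for $p=p_k$ and $k$ large.

Let $\tau_k\in[t_1,t_2]$ be low for $p_k$, and rescale at $(p_k,e^{-\tau_k})$. By \eqref{peak} and since $y_{p_k}\le CA$, we have $t_2-\tau_k\to+\infty$. The definition of $R(p_k)$ then shows that $0$ is an atom of $\nu$. By Step 1 it is the only one, and we may take $S\subset\{0,z_0\}$. Since $\tau_k$ is low, the mean of $v_k$ on the unit circle tends to $-\infty$. As $v_k$ is superharmonic, this excludes ii). Hence $\nu=m\delta_0$ and
\begin{equation}\label{flat1}
y_{p_k}(\tau_k-2)-y_{p_k}(\tau_k+2)=o(A(\tau_k)).
\end{equation}
If moreover $|\tau_k-\ln\frac1{|p_k|}|\ge1$, then $v_k\to-\infty$ uniformly for $\frac12\le|x|\le2$. By c) of Claim \ref{claim-mass}, the oscillation of $u$ on $\partial\D_{p_k}(e^{-\tau_k})$ is then at most $CA(\tau_k)$. Now $-y_{p_k}'(\tau_k)$ is the mean of $e^{-2\tau_k}f(u)$ on this circle, so that
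\begin{equation}\label{flat2}
-y_{p_k}'(\tau_k)\le Ce^{-2\eta\tau_k},
\end{equation}
with $C$ independent of the sequence. Since $\tau_k$ was arbitrary, these estimates hold uniformly at low points. On a low interval, we use \eqref{flat1} for the part within distance $1$ of $\ln\frac1{|p_k|}$ and integrate \eqref{flat2} over the rest. This gives \eqref{flat}.

If $2\Lambda t_1\le t_2$, Claim \ref{claim-tail} now gives $y_{p_k}(t_1)\ge2c_0A(t_1)$. Otherwise, the same bound follows from $y_{p_k}(t_1)\ge y_{p_k}(t_2)\ge c_1A(t_2)$ and \eqref{A2}. This contradicts the maximality of $R(p_k)$. \hfill$\spadesuit$

\medskip{\sc Step 3} - {\it There exists $r_2>0$ such that $R(p)\ge r_2$ for all peaks close to the origin.}

\smallskip Suppose first that $R(q_k)=o(|q_k|)$ for some peaks $q_k\to0$. We apply Lemma \ref{lem-doubling} on the set of peaks, with $\varrho=R\ge\ell$ and $L=|q_k|/(4R(q_k))$. This produces a sequence forbidden by Step 2. Hence $R(q)\ge\delta|q|$ for all peaks near the origin, for some $\delta>0$. But then every pair $p_k\to0$, $r_k\to0$ is admissible, with $L_k=r_k^{-1/2}$. A second use of Step 2 gives Step 3. \hfill$\spadesuit$

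\medskip If \eqref{upper} fails, \eqref{find} provides peaks $p_k\to0$ with $\ell(p_k)=o(|p_k|)$. By Step 3, $m_{p_k}(r)\ge2\pi c_0\,a(r)$ for $\ell(p_k)\le r\le r_2$. Letting $k\to+\infty$, we get $\mu(\D_0(r))\ge2\pi c_0\,a(r)$ for all $r\le r_2$. The rescaling at the admissible pair $(p_k,|p_k|)$ therefore has an atom at $0$ and another one at $z_0$, with $|z_0|=1$. This contradicts Step 1 and Claim \ref{claim-rigid}. \hfill$\diamondsuit$

\medskip From now on, $u$ is singular. We use the coordinates $x=e^{-t}(\cos\theta,\sin\theta)$, denote by $\av{\cdot}$ the mean in $\theta$, and write $\bu=\bu_0$ and $y=y_0$. The equation becomes
$$u_{tt}+u_{\theta\theta}+e^{-2t}f(u)=0 .$$
By \eqref{upper} and c) of Claim \ref{claim-mass},
\begin{equation}\label{grad}
|u_t|+|u_\theta|\le CA(t).
\end{equation}
Since $u$ is unbounded and $\bu$ is increasing, $u\to+\infty$ uniformly as $t\to+\infty$. By \eqref{upper}, $u\le b(t)$ for $t$ large. As for \eqref{flat2}, we have
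\begin{equation}\label{low}
e^{-2t}f(u)\le Ce^{-2\eta t}\quad\hbox{and}\quad-y'(t)\le Ce^{-2\eta t}\qquad\hbox{if $t$ is low for $0$.}
\end{equation}
In particular, no half-line is low. Otherwise $y$, which tends to $0$, would decay exponentially and $\bu$ would be bounded.

\begin{claim}\label{claim-flux}
For $t$ large, we have $cA\le y\le CA$ and $0\le b-\bu\le CtA$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-flux}} - We already know that $y\le CA$ and $\bu\le b$. If $\kappa>\frac12$, \eqref{low} gives \eqref{flat}, and Claim \ref{claim-tail} applies with $p=0$ and arbitrarily large $t_2$. This proves the claim in that case.

Let $\kappa\le\frac12$. Then $b\le CtA$ by Appendix A, and only the lower bound on $y$ remains. We introduce the Pohozaev-type quantities
\begin{equation}\label{def-P}
H=\av{\tfrac12(u_t^2-u_\theta^2)+e^{-2t}F(u)},\qquad I=\av{(u-1)u_t},\qquad P=2tH-I .
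\end{equation}
The equation gives $H'=-2e^{-2t}\av{F(u)}$ and $I'=\av{u_t^2+u_\theta^2-e^{-2t}(u-1)f(u)}$, so that
\begin{equation}\label{P'}
P'=-2\av{u_\theta^2}-e^{-2t}\av{(4t-2)F(u)-(u-1)f(u)}.
\end{equation}
By \eqref{upper} and \eqref{A4}, $e^{-2t}F(u)\to0$. Thus $H$ decreases to $0$, and $I\ge-P$. By \eqref{A7}, $P$ is nonincreasing for $t$ large. Finally, $I=(\bu-1)y+O(A^2)$ by \eqref{grad}.

\medskip{\sc Case 1} - We assume that $\kappa<\frac12$. By \eqref{A7},
$$P'\le-\eps_0e^{-2t}\av{(u-1)f(u)}\le\eps_0(I'-y^2)$$
with $\eps_0>0$. We integrate from some large $t_0$ and use $I\ge-P$ to get
$$I(t)\ge c\int_{t_0}^ty^2-C\ge c\,\frac{\bu(t)^2}t-C .$$
If $\bu(t)\ge b(t/2)$, then $\bu(t)\ge ctA(t)$. Since $tA^2\to+\infty$, we obtain $y(t)\ge cA(t)$ at such points. Any other large $t$ lies in a low interval whose left endpoint $t'$ is large and satisfies $\bu(t')=b(t'/2)$. By \eqref{low}, $y(t)\ge cA(t')-Ce^{-t'}\ge\frac c2A(t)$.

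\medskip{\sc Case 2} - We assume that $\kappa=\frac12$. If all low intervals $[t,T]$ with $t$ large satisfy $T\le4t$, then $\bu(t)\ge b(t/10)$ for $t$ large, and we conclude as in \eqref{concave}.

Otherwise, there are low intervals $[T/4,T]$, with $T$ arbitrarily large, such that $\bu(T)=b(T/2)$. On $[T/4,T]\times{\mathbb S}^1$, the function $u-\bu$ is bounded and has mean zero in $\theta$. Its Laplacian is $O(e^{-T/4})$ by \eqref{low}. By Fourier series and interior estimates, it is $O(e^{-cT})$ at $t=T/2$, together with its gradient. Hence
$$P=-y\,(\bu-1-ty)+O(e^{-cT})\quad\hbox{at }t=T/2 .$$
By concavity, $y(T/2)\ge\frac2T(b(T/2)-b(T/4))\ge A(T/2)$. Also $\bu-ty\to+\infty$, because $\bu(t)-(t-t_0)y(t)\ge\bu(t_0)$ for every fixed $t_0$ and $y\to0$. Thus $P(T/2)<0$ for some large $T$. By monotonicity, $I\ge-P\ge c$ afterwards. Therefore $y\ge c/b\ge cA$. \hfill$\diamondsuit$

\medskip We set $V=e^{-2t}f'(u)$ and $V_0=e^{-2t}f'(\bu)$.

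\begin{claim}\label{claim-sym}
As $t\to+\infty$, we have $V\le2+o(1)$ and $|u-\bu|+|u_t-y|+|u_\theta|=O(e^{-t}/A)$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-sym}} - Claim \ref{claim-rigid} applies at $(0,r_k)$ with $S=\{0\}$, for every $r_k\to0$. By Claim \ref{claim-flux}, $\nu$ has an atom at $0$. In case ii), $v$ is thus radial about $0$. In case i), $v_k$ minus a constant subconverges in $C^1_{loc}(\R^2\setminus\{0\})$ to a harmonic function. Its gradient is $O(1/|x|)$ by \eqref{grad}, so it is radial too. Hence $V\le2+o(1)$ and
$$\omega(t)=\frac1{A(t)}\max_\theta\bigl(|u_t-y|+|u_\theta|\bigr)\to0 .$$
Since $(\ln f')'\le2g'\le2/A(t)$ on the range of $u(t,\cdot)$, we also have $|V-V_0|\le C\omega$.

Let $n=\av{u_\theta^2}^{1/2}$. The function $\psi=u_\theta$ has mean zero and solves $\psi_{tt}+\psi_{\theta\theta}+V\psi=0$. Wirtinger's inequality gives
$$n''\ge(1-V_0-C\omega)\,n$$
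in the sense of distributions. On the other hand, $y''+2y'=-\av{Vu_t}$. Since $y\ge cA$, the function $\zeta=e^ty$ satisfies $\zeta''=(1-V_0+O(\omega))\zeta$. Therefore
$$\left(\zeta^2(n/\zeta)'\right)'\ge-C\omega\,n\zeta .$$
By Claim \ref{claim-flux}, $\zeta$ is comparable to $e^tA$. So $n/\zeta\to0$ and $\int_t^{+\infty}\zeta^{-2}\le C\zeta(t)^{-2}$. We integrate first from a large $t_0$, and then from $+\infty$. For $t\ge t_0$, this gives
\begin{equation}\label{n-int}
\frac{n(t)}{\zeta(t)}\le\frac{C(t_0)}{\zeta(t)^2}+C\int_{t_0}^{+\infty}\frac{(\omega n\zeta)(\sigma)}{\zeta(\max\{t,\sigma\})^2}\,d\sigma .
\end{equation}
By \eqref{A2}, the bounded function $\tilde n=n/A$ thus satisfies
$$\tilde n(t)\le C(t_0)e^{-3t/4}+C\sup_{[t_0,+\infty)}\omega\,\int_{t_0}^{+\infty}e^{-\frac78|t-\sigma|}\,\tilde n(\sigma)\,d\sigma .$$
For $t_0$ large, the operator on the right has norm at most $\frac12$, both on $L^\infty$ and on $e^{-3t/4}L^\infty$. Iterating the inequality, we get $\tilde n=O(e^{-3t/4})$.

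Now $u-\bu$ and its Laplacian in $(t,\theta)$ are $O(n)$. By interior estimates, $\omega(t)\le C\sup_{[t-1,t+1]}\tilde n$. Hence $\omega n\zeta=O(e^{-t/2})$ is integrable, and \eqref{n-int} improves to $n\le C/\zeta$. The same interior estimates end the proof. \hfill$\diamondsuit$

\medskip We can now compare $u$ with an exact radial solution. We regard radial solutions as functions of $t$, which solve
\begin{equation}\label{ode}
U''+e^{-2t}f(U)=0 .
\end{equation}
Since $u-\bu$ has mean zero, Claim \ref{claim-sym} and Taylor's formula give
$$\bu''+e^{-2t}f(\bu)=O\left(A^{-1}\max_\theta|u-\bu|^2\right)=O(e^{-3t/2}).$$
Let $U_T$ be the solution of \eqref{ode} with the same Cauchy data as $\bu$ at $T$, and let $w=\bu-U_T$. For $t$ large and as long as $|w|\le e^{-t}$, we have $w''+\tilde Vw=O(e^{-3t/2})$ for some function $\tilde V$ with $0\le\tilde V\le3$. Then $\rho=(w^2+w'^2)^{1/2}$ satisfies
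\begin{equation}\label{gronwall}
|\rho'|\le\tfrac12|1-\tilde V|\,\rho+Ce^{-3t/2}\le\rho+Ce^{-3t/2}.
\end{equation}
Integrating backwards from $T$, we get $\rho\le Ce^{-3t/2}$. By continuity, this holds on $[t_0,T]$, with $t_0$ and $C$ independent of $T$. Along a sequence $T\to+\infty$, $U_T$ converges to a solution $U$ of \eqref{ode} with $|\bu-U|+|y-U'|\le Ce^{-3t/2}$. Together with Claim \ref{claim-sym}, this proves \eqref{main-est}.

Finally, let $w$ be the difference of two radial solutions which satisfy \eqref{main-est}. Then $w''+\tilde Vw=0$ with $0\le\tilde V\le2+o(1)$. The computation in \eqref{gronwall} gives $|\rho'|\le\frac23\rho$ for $t$ large. Since $\rho=o(e^{-2t/3})$, it vanishes identically. Theorem \ref{mainthm} is proved. \hfill$\diamondsuit$

\section{Proof of Theorem \ref{thm-class}}\label{sec-radial}

By \eqref{main-est} and \eqref{A3}, we have $g(u)-g(U)\to0$ and $f'(u)/f'(U)\to1$. It is therefore enough to study the singular solutions $U$ of \eqref{ode}, to which all of Section \ref{sec-main} applies. We use variables of Emden-Fowler type:
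$$d=\frac{b-U}{tA},\qquad q=\frac{U'}A-2,\qquad\Pi=\frac{e^{-2t}F(U)}{A^2},\qquad\Omega=\frac{te^{-2t}f(U)}A .$$
By Claim \ref{claim-flux}, $0\le d\le C$ and $c\le q+2\le C$.

\begin{claim}\label{claim-EF}
If $\kappa\ne\frac12$, then $d$, $q$, $\Pi$ and $e^{-2t}f'(U)$ tend to $0$, and $g(U)\sim2t$. If $\kappa=\frac12$, there exists $\beta\in[0,1)$ such that $P\to-\frac12(1-\beta^2)$, $\liminf U^2/(2t)=1-\beta^2$ and $\limsup U^2/(2t)=1$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-EF}} - We let $\kappa'=1-\kappa$, and a dot denotes the derivative in $s=\ln t$. By \eqref{ode} and \eqref{A1},
$$\dot d=-q-\kappa'd+o(1),\qquad\dot q=\kappa(q+2)-\Omega+o(1),\qquad\dot\Pi=(q+2)\Omega-2t\Pi+O(\Pi).$$
In particular, the integrals of $\Omega$ over unit intervals in $s$ are bounded. Where $g(U)\le2t-\sqrt t$, the quantities $\Omega$, $t\Pi$ and $e^{-2t}f'(U)$ are $o(1)$. Elsewhere, $d=o(1)$, $t\Pi\sim\Omega$ and $\Pi\sim e^{-2t}f'(U)$ by \eqref{A1} and \eqref{A4}. Hence $\Pi$ is bounded, and the integral of $d\,\Omega+|\Omega-t\Pi|+\Pi$ over $[s,s+1]$ tends to $0$. The bounded function
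$$J=\tfrac12(q+\kappa'd)^2+\Pi+2\kappa d-\tfrac12\kappa\kappa'd^2$$
satisfies
$$\dot J=(2\kappa-1)(q+\kappa'd)^2-\kappa'd\,\Omega+2(\Omega-t\Pi)+O(\Pi)+o(1).$$
Let $s_k\to+\infty$. Up to a subsequence, $d(s_k+\cdot)$ and $J(s_k+\cdot)$ converge locally uniformly on $\R$. By Helly's theorem, $q(s_k+\cdot)$ converges almost everywhere. The limits satisfy
\begin{equation}\label{limit}
\hat d\,'=-\hat q-\kappa'\hat d,\qquad\hat J=\tfrac12(\hat d\,')^2+2\kappa\hat d-\tfrac12\kappa\kappa'\hat d^2,\qquad\hat J'=(2\kappa-1)(\hat d\,')^2
\end{equation}
almost everywhere, and
\begin{equation}\label{free}
\hat q\,'=\kappa(\hat q+2)\ge c\quad\hbox{on }\{\hat d>0\}.
\end{equation}

\smallskip{\sc Case 1} - We assume that $\kappa\ne\frac12$. Then $\hat J$ is monotone and bounded, so $\hat d\,'\in L^2(\R)$. Suppose that $\hat d(\sigma_j)\ge\eps>0$ with $|\sigma_j|\to+\infty$. On $[\sigma_j,\sigma_j+1]$, the oscillation of $\hat d$ tends to $0$, and $\hat q+\kappa'\hat d\to0$ in $L^2$. This contradicts \eqref{free}. Thus $\hat d\to0$ at $\pm\infty$, and so does $\hat J$ by \eqref{limit}. It follows that $\hat J\equiv0$, and then that $\hat d\equiv0$. As $(s_k)$ was arbitrary, $d\to0$ and $J\to0$. Hence $q$, $\Pi$ and $e^{-2t}f'(U)$ tend to $0$. Finally, $d\to0$ gives $g(U)\sim2t$.

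\smallskip{\sc Case 2} - We assume that $\kappa=\frac12$. Then $tA^2\to\frac18$ and $b\sim4tA\sim\sqrt{2t}$, so \eqref{def-P} reads $P=\frac14(J-2)+o(1)$. Since $P$ is monotone, $J$ converges. Its limit is nonnegative because $d\le4+o(1)$, and we call it $2\beta^2$, with $\beta\ge0$. The function $Y=1-\hat d/4$ is the limit of the translates of $U/\sqrt{2t}$. We have $c\le Y\le1$, since $U'\ge cA$. Equations \eqref{limit} and \eqref{free} become
$$4(Y')^2=Y^2-(1-\beta^2)\ \hbox{ a.e.},\qquad Y''=\tfrac14Y\ \hbox{ on }\{Y<1\}.$$
If $\beta=0$, then $Y\equiv1$. If $\beta>0$, the set $\{Y=1\}$ has measure zero. Each component of $\{Y<1\}$ is bounded, since $Y''\ge c$ there. On such a component, $Y=\sqrt{1-\beta^2}\cosh\frac{s-\bar s}2$ for some $\bar s$. Thus $\beta<1$, and all the components have the same length. So $Y$ is periodic, with minimum $\sqrt{1-\beta^2}$ and maximum $1$. This ends the proof. \hfill$\diamondsuit$

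\begin{claim}\label{claim-exist}
Assertion c) of Theorem \ref{thm-class} holds. If $\kappa=\frac12$, every $\beta\in(0,1)$ is attained.
\end{claim}

\noindent{\it Proof of Claim \ref{claim-exist}} - Let $\kappa\le\frac12$, let $\sigma$ range over a compact subinterval of $(0,1)$, and let $T$ be large. We solve \eqref{ode} with $U(T)=b(\sigma T)$ and $U'(T)=U(T)/(2T)$. Then
$$H(T)<1\qquad\hbox{and}\qquad P(T)=-\frac{b(\sigma T)^2}{4T}+o(1)<0 .$$
As long as $U'>0$, the solution stays large and $e^{-2t}F(U)\le H<1$. By \eqref{P'} and \eqref{A7}, $P$ is nonincreasing, so that $(U-1)U'\ge-P(T)>0$. Hence $U'$ never vanishes and $U\to+\infty$. The same argument applies to nearby Cauchy data, which proves c).

Let now $\kappa=\frac12$, so that $P(T)=-\frac\sigma2+o(1)$. Where $g(U)\ge2t-\sqrt t$, \eqref{A4} and \eqref{A6} give $(4t-2)F(U)\le(U+C)f(U)$. Elsewhere, $e^{-2t}F(U)\le Ce^{-\sqrt t}$. By \eqref{P'}, $0\le-P'\le-CU''+Cte^{-\sqrt t}$. Thus
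$$0\le P(t)-P(+\infty)\le CU'(t)+\frac Ct\quad\hbox{for }t\ge T,$$
with $C$ independent of $\sigma$ and $T$. Since $U'(t)\le U(t)/(t-T)$ and $U\le C\sqrt t$, the convergence of $P$ is uniform in $\sigma$. So $P(+\infty)$ is continuous in $\sigma$. Taking $t=T$, we get $1-\beta^2=\sigma+o(1)$ as $T\to+\infty$. We conclude by the intermediate value theorem. \hfill$\diamondsuit$

\medskip Assertions a), b) and c) are now proved. For d), we assume that $\kappa>\frac12$ and that \eqref{H2} holds. We call a smooth function $W$, defined for $t$ large, a {\it reference} if $G=e^{-2t}f(W)$ satisfies
\begin{equation}\label{ref}
G\sim\frac{2\kappa A}t\qquad\hbox{and}\qquad\frac{tG'}G\to-(1+\kappa).
\end{equation}
Since $g(W)=2t+\ln G$, we then have $W=b+O(A\ln t)$ and $W'\sim2A$. The {\it error} of $W$ is ${\mathcal R}=W''+G$.

\begin{claim}\label{claim-ref}
There is a reference whose error is $O(At^{-5/2})$.
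\end{claim}

\noindent{\it Proof of Claim \ref{claim-ref}} - We write $\varphi\in{\mathcal S}(\psi)$ if $\varphi^{(j)}=O(\psi t^{-j})$ for all $j\ge0$. Differentiating $g(b)=2t$ and using \eqref{H2}, we get $A\in{\mathcal S}(A)$. The function $k=-tA'/A$ belongs to ${\mathcal S}(1)$ and converges, so $tk'\to0$ by interpolation. Hence $-b''=2kA/t$ has the two properties required of $G$ in \eqref{ref}. We define
$$W_0=b,\qquad W_{j+1}(t)=b\left(t+\tfrac12\ln(-W_j''(t))\right)\quad\hbox{for }j=0,1,$$
so that $e^{-2t}f(W_{j+1})=-W_j''$. As $\ln(-W_0'')\in{\mathcal S}(\ln t)$, the integral form of the mean value theorem gives $W_1-W_0\in{\mathcal S}(A\ln t)$. Then $\ln(W_1''/W_0'')\in{\mathcal S}(t^{-1}\ln t)$, and in the same way $W_2-W_1\in{\mathcal S}(At^{-1}\ln t)$. Thus $W_2$ is a reference, with $G=-W_1''$ and ${\mathcal R}=W_2''-W_1''=O(At^{-3}\ln t)$. \hfill$\diamondsuit$

\medskip Given a reference $W$ and a solution $U\ge s_0$ of \eqref{ode}, we set $w=U-W$ and
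$$N(t,w)=e^{-2t}\bigl(f(W+w)-f(W)\bigr),\qquad\Phi(t,w)=\int_0^wN(t,\sigma)\,d\sigma,\qquad E=\tfrac12w'^2+\Phi .$$
Then $w''=-N-{\mathcal R}$. Let $\gamma=\frac{1+\kappa}3$. The inequality $\gamma<\kappa$ is equivalent to $\kappa>\frac12$, and we fix $\gamma_1\in(\gamma,\kappa)$.

\begin{claim}\label{claim-energy}
There exist $\eps>0$, $t_0$ and $C$, independent of $U$, such that if $E\le\eps^2A^2$ on an interval $[t,T]$ with $t\ge t_0$, then
\begin{equation}\label{energy}
t^{\gamma_1}\sqrt{E(t)}\le CT^{\gamma_1}\sqrt{E(T)}+C\int_t^T\sigma^{\gamma_1}|{\mathcal R}(\sigma)|\,d\sigma .
\end{equation}
\end{claim}

\noindent{\it Proof of Claim \ref{claim-energy}} - The function $\Phi$ is convex in $w$, so $0\le\Phi\le wN$. By \eqref{A3} and \eqref{ref}, $\Phi\ge cw^2/t$ for $|w|\le A$. By convexity, $\Phi\ge cA|w|/t$ for $|w|\ge A$. Thus
\begin{equation}\label{w-E}
|w|\le C\sqrt{tE}+C\,\frac{tE}A ,
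\end{equation}
and our assumption gives $|w|/t\le C(\eps+t^{-1/2})\sqrt E$. Writing $N=G\,(e^{g(W+w)-g(W)}-1)$, we find that
$$\partial_tN=\frac{G'}GN+e^{-2t}f(W+w)\bigl(g'(W+w)-g'(W)\bigr)W' .$$
The last term has the sign of $w$, because $g$ is convex. Hence $\partial_t\Phi\ge\frac{G'}G\Phi$. Let $\tilde E=E-\gamma ww'/t$. We obtain
\begin{align*}
t\tilde E'&=t\,\partial_t\Phi-\gamma w'^2+\gamma wN+\gamma\frac{ww'}t-{\mathcal R}\,(tw'-\gamma w)\\
&\ge-\bigl(1+\kappa-\gamma+o(1)\bigr)\Phi-\gamma w'^2-C(\eps+t^{-1/2})E-Ct|{\mathcal R}|\sqrt E .
\end{align*}
Note that $1+\kappa-\gamma=2\gamma$. For $\eps$ small and $t_0$ large, $\tilde E/E$ is as close to $1$ as we wish, and $t\tilde E'\ge-2\gamma_1\tilde E-Ct|{\mathcal R}|\tilde E^{1/2}$. That is, $(t^{\gamma_1}\tilde E^{1/2})'\ge-Ct^{\gamma_1}|{\mathcal R}|$, and \eqref{energy} follows. \hfill$\diamondsuit$

\medskip We now prove d). Let $W$ be given by Claim \ref{claim-ref}, and let $U_T$ be the solution of \eqref{ode} with the same Cauchy data as $W$ at $T$. By \eqref{energy}, \eqref{w-E} and a continuity argument,
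\begin{equation}\label{close}
\sqrt E\le CAt^{-3/2}\qquad\hbox{and}\qquad|w|\le CA/t
\end{equation}
on $[t_1,T]$, with $t_1$ and $C$ independent of $T$. Letting $T\to+\infty$ along a sequence, we obtain a radial singular solution $U_*$ which satisfies \eqref{close} on $[t_1,+\infty)$. Solutions of this kind were constructed in \cite{FIRT,KK}. By \eqref{close}, $f(U_*)\sim f(W)$ and $g'(U_*)U_*'=g'(W)W'+O(t^{-3/2})$. Hence $U_*$ is itself a reference, and its error is zero. In particular, $te^{-2t}f'(U_*)\to2\kappa$.

Let $U$ be any radial singular solution, and define $w$ and $E$ with the reference $U_*$. By Claim \ref{claim-EF}, we have $w'=o(A)$, $w=o(tA)$ and $\Phi\le A^2\Pi+G|w|=o(A^2)$. So $E=o(A^2)$, and $T^{\gamma_1}\sqrt{E(T)}\to0$ since $\gamma_1<\kappa$. Letting $T\to+\infty$ in \eqref{energy}, we get $E=0$ for $t$ large. Thus $U=U_*$, and Theorem \ref{thm-class} is proved. \hfill$\diamondsuit$

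\section{Appendix A - Estimates on the nonlinearity}

By \eqref{def-bA}, $-tA'/A$ is the value of $gg''/(g')^2$ at $b(t)$. Thus, as $t\to+\infty$,
\begin{equation}\label{A1}
\frac{tA'(t)}{A(t)}\to-\kappa,\qquad A(t)=t^{-\kappa+o(1)},\qquad\frac{A(\sigma t)}{A(t)}\to\sigma^{-\kappa}
\end{equation}
locally uniformly in $\sigma>0$. Since $b'=2A$ and $b\to+\infty$, we must have $\kappa\le1$. If $\kappa<1$, l'H\^opital's rule gives $b\sim\frac2{1-\kappa}tA$. Also $g'\to+\infty$ and $g'=O(g^2)$.

We fix $t_*\ge32$ such that $-2\le tA'/A<0$ for $t\ge t_*$. We set $s_0=b(t_*)$ and take $5r_0\le e^{-2t_*}$. Then $g$ and $f$ are increasing and convex on $[s_0,+\infty)$, and
\begin{equation}\label{A2}
1\le\frac{A(t)}{A(t')}\le\left(\frac{t'}t\right)^2\le e^{(t'-t)/16}\quad\hbox{for }t_*\le t\le t' .
\end{equation}
In particular, $a(r)\le a(r')\le(r'/r)^{1/4}a(r)$ for $r\le r'\le5r_0$.

We have $(F-f/g')'=fg''/(g')^2\sim\kappa f/g$ and $(f/(gg'))'\sim f/g$. Hence, as $s\to+\infty$,
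\begin{equation}\label{A4}
F=\frac f{g'}\left(1+\frac{\kappa+o(1)}g\right).
\end{equation}
Let $\sigma=s+v/g'(s)$. Since $(1/g')'\to0$, we have $g'(\sigma)\sim g'(s)$ locally uniformly in $v$, and therefore
\begin{equation}\label{A3}
\frac{f(\sigma)}{f(s)}\to e^v,\qquad\frac{f'(\sigma)}{f'(s)}\to e^v,\qquad\frac{g'(s)F(\sigma)}{f(s)}\to e^v .
\end{equation}
The functions $f$, $f'$ and $F$ eventually increase to $+\infty$. So these limits are uniform for $v$ bounded from above and $\sigma\ge0$. Integrating $f=f'/g'$ from $s$, we also get
\begin{equation}\label{A5}
F(\sigma)\le F(s)+\frac{f(\sigma)}{g'(s)}\le Cf(s)+\frac{f(\sigma)}{g'(s)}\quad\hbox{for all }s\ge s_0\hbox{ and }\sigma\ge0 .
\end{equation}
Finally, the asymptotics of $b$ and \eqref{H1} give
\begin{equation}\label{A6}
\frac{2g(s)}{g'(s)}\sim2(1-\kappa)s\ \hbox{ if }\kappa<\tfrac12,\qquad\frac{2g(s)}{g'(s)}=s+o(1)\ \hbox{ if }\kappa=\tfrac12 .
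\end{equation}
If $s$ is large and $F(s)\le e^{2t}$, then \eqref{A4} yields $2t\ge g(s)-\ln g'(s)$ and $(4t-2)F(s)/f(s)\ge2g(s)/g'(s)-o(1)$. For $\kappa\le\frac12$ and for such $s$ and $t$, we conclude that
\begin{equation}\label{A7}
(4t-2)F(s)\ge(1+\eps_0)(s-1)f(s),
\end{equation}
with $\eps_0>0$ if $\kappa<\frac12$ and $\eps_0=0$ if $\kappa=\frac12$.

\end{document}
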